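# A Short Proof that Determinization of One-Counter Nets is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A One-Counter Net (OCN) is a finite automaton with a non-negative counter and no zero tests. Almagor and Yeshurun defined four notions of determinizability for OCNs, proved three of them undecidable, and left the fourth, uniform determinizability, open.

We give one short reduction that covers all four. From a two-counter machine we build an OCN that satisfies the strongest notion if the machine halts, and fails the weakest notion otherwise. The proof relies only on the undecidability of the halting problem. We also give a brief proof of the known positive results for a singleton alphabet.

## 1 Introduction

One-Counter Nets (OCNs) extend finite automata with a counter that transitions may increase or decrease. A run is blocked if the counter would drop below zero, and this is the only way in which the counter affects the run. Each initial counter value $c$ gives an OCN $\mathcal A$ a language $\mathcal L(\mathcal A,c)$. Deterministic OCNs (DOCNs) are easier to analyze than general ones, so it is natural to ask whether a given OCN can be replaced by a DOCN.

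#### OCN Determinization

Almagor and Yeshurun [3] formalize this question in four ways, according to how the initial counter is treated. An OCN $\mathcal A$ is:

- **0-Det** if $\mathcal L(\mathcal A,0)=\mathcal L(\mathcal D,0)$ for some DOCN $\mathcal D$;
- **∃-Det** if $\mathcal L(\mathcal A,c)=\mathcal L(\mathcal D,0)$ for some $c$ and some DOCN $\mathcal D$;
- **∀-Det** if each $c$ has a DOCN $\mathcal D_c$ with $\mathcal L(\mathcal A,c)=\mathcal L(\mathcal D_c,0)$;
- **Uniform-Det** if a single DOCN $\mathcal D$ satisfies $\mathcal L(\mathcal A,c)=\mathcal L(\mathcal D,c)$ for all $c$.

Their main result is that the first three properties are undecidable. For 0-Det, they start from the undecidability of finiteness for lossy counter machines [13], whose runs they encode as reversed sequences of configurations. A second reduction handles ∀-Det. For ∃-Det they use a different source of undecidability, the construction behind parametrized universality [1]. For Uniform-Det they prove Ackermann-hardness, and to our knowledge its decidability has remained open.

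#### Paper Organization and Contribution

We prove that all four properties are undecidable, using neither lossy counter machines nor parametrized universality. In Section 3 we add three states to an arbitrary OCN, after which each of the four properties is equivalent to regularity of the original language. In Section 4 we construct an OCN whose language is regular exactly when a given two-counter machine halts. Together, these two sections form the entire undecidability proof.

Section 5 is independent of them. It recovers the singleton-alphabet results of [3], with Parikh's theorem in place of the flatness of two-dimensional VASS [9]. Section 6 concludes.

#### Related Work

Undecidability of regularity for OCNs is known; see [4, Section 8] and the earlier work [14]. We prove it from scratch so that no difficulty is left inside a citation. Czerwiński and Orlikowski [5] reprove the undecidability of both regularity and 0-Det. Their theorem applies to every class between the regular languages and the languages of boundedly-ambiguous VASS, and rests on a pumping analysis of such VASS. We do not aim at that generality.

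Several of our ingredients are borrowed. Splitting the input into blocks of instructions, and catching false steps by counting with and against a machine counter, comes from [1], which builds on [2, 6]. A budget that can grow only after a faithful simulation is the idea behind undecidability for reset nets and lossy counter machines [7, 10, 13]. Here the budget is simply the length of a block.

From [3] we take the gadget that accepts at the price of one counter unit, and the tactic of forcing a DOCN to have a run on every word. What we add is the direct encoding of Section 4, and the way Section 3 spends and tests the initial counter.

## 2 Preliminaries

An *OCN* is a tuple $\mathcal A=\langle\Sigma,Q,s_0,\delta,F\rangle$ with a finite alphabet $\Sigma$, finite state set $Q$, initial state $s_0$, accepting states $F\subseteq Q$, and a finite set of transitions $\delta\subseteq Q\times\Sigma\times\mathbb Z\times Q$. We write $q\xrightarrow{\sigma,\,e}q'$ for a transition and call $e$ its *effect*. We also say that the transition *pays* $-e$. In a *DOCN*, each state has at most one outgoing transition per letter.

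The effect of a path is the sum of the effects of its transitions. A path is a *run from counter* $c\in\mathbb N$ if each of its prefixes has effect at least $-c$. The language $\mathcal L(\mathcal A,c)$ consists of the words read by runs from counter $c$ that lead from $s_0$ to $F$. Clearly $\mathcal L(\mathcal A,c)\subseteq\mathcal L(\mathcal A,c+1)$.

We regard finite automata as OCNs whose effects are all $0$. In nondeterministic nets we allow several initial states, and hence unions. This is only shorthand: a fresh initial state can copy their outgoing transitions, and be accepting if one of them is.

## 3 OCN Determinization

The four notions form a chain, as noted in [3].

**Observation 1.** Uniform-Det $\Rightarrow$ ∀-Det $\Rightarrow$ 0-Det $\Rightarrow$ ∃-Det.

For the first implication, give the DOCN a fresh initial state that copies the old one, with $c$ added to the effects of its outgoing transitions. The other two are immediate.

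We now tie both ends of the chain to regularity. We use two fresh letters. The letter $a$ lets the input spend the initial counter, however large it is. A final letter $b$ costs one further unit, unless the preceding word belongs to the given language.

**Lemma 2.** *Given an OCN $\mathcal B$, with $L=\mathcal L(\mathcal B,0)$, we can construct an OCN $\mathcal A$ such that:*

1. *if $L$ is regular, then $\mathcal A$ is Uniform-Det;*
2. *if $\mathcal A$ is ∃-Det, then $L$ is regular.*

*Proof.* Let $\mathcal B=\langle\Sigma,Q,s_0,\delta,F\rangle$ and $a,b\notin\Sigma$. Add to $\mathcal B$ three states $q_0,q_1,q_2$ and the following transitions, for all $\sigma\in\Sigma$ and $f\in F$:

$$q_0\xrightarrow{a,\,-1}q_0,\qquad q_0\xrightarrow{b,\,0}s_0,\qquad f\xrightarrow{b,\,0}q_2,$$

$$q_0\xrightarrow{b,\,0}q_1,\qquad q_1\xrightarrow{\sigma,\,0}q_1,\qquad q_1\xrightarrow{b,\,-1}q_2.$$

The initial state of $\mathcal A$ is $q_0$, and its accepting states are $q_1$ and $q_2$. After reading $a^kb$ from counter $c$, the net holds $c-k$. If this is positive, then every word of $\Sigma^*b$ is accepted through $q_1$. If it is zero, such a word can be accepted only through $\mathcal B$. Hence

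$$\mathcal L(\mathcal A,c)=\bigcup_{k\le c}a^kb\,\Sigma^*\ \cup\ \bigcup_{k<c}a^kb\,\Sigma^*b\ \cup\ a^cb\,L\,b.\tag{$*$}$$

(1) Take a complete DFA for $L$. Add a new initial state $q_0$ with the loop $q_0\xrightarrow{a,\,-1}q_0$, and a $b$-transition of effect $0$ from $q_0$ to the initial state of the DFA. From each DFA state add a $b$-transition to a new state $q_2$, with effect $0$ if the DFA state is accepting and $-1$ otherwise. Finally, declare every state except $q_0$ accepting. For every $c$, the language of this DOCN from counter $c$ is $(*)$.

(2) Suppose $\mathcal L(\mathcal A,c)=\mathcal L(\mathcal D,0)$, where the DOCN $\mathcal D$ has $d$ states and effects in $[-W,W]$. Consider $\mathcal D$ after it has read $a^cb$. By $(*)$, from there it has a run on every $w\in\Sigma^*$, and it accepts $wb$ iff $w\in L$.

In the part of $\mathcal D$ reachable from there by letters of $\Sigma$, no cycle over $\Sigma$ has negative effect. Otherwise, repeating the cycle would block the only path on some word of $\Sigma^*$. Deleting cycles therefore shows that every path over $\Sigma$ in this part has effect at least $-(d-1)W$.

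So if the counter is ever at least $dW$ while $w$ is being read, it is at least $W$ at the end of $w$, and it cannot block the final $b$. Thus a finite automaton reading $w$ can tell whether $wb$ is accepted. It tracks the state of $\mathcal D$, stores the counter while it is below $dW$, and discards the counter for good once it is at least $dW$. Hence $L$ is regular. ∎

## 4 Undecidability of Determinization

We first recall two-counter machines (2CMs). A 2CM $\mathcal M$ has counters $z_1,z_2$, finitely many locations including an initial one $\ell_0$, and a finite set $\Delta$ of *instructions* $(\ell,\mathsf{op},\ell')$. The operation $\mathsf{op}$ increments a counter, decrements it, or tests that it is zero. Each location has either no outgoing instruction, or one increment, or a decrement and a zero test of the same counter. Thus $\mathcal M$ has a unique computation from $\ell_0$ with both counters $0$. It is undecidable whether this computation halts [11].

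For $p\in\Delta^*$, let $e_j(p)$ be the number of increments of $z_j$ in $p$ minus the number of decrements of $z_j$. Call $v\in\Delta^*$ *legal* if, for $j=1,2$:

- **(L1)** $v$ is a path from $\ell_0$ in the graph of locations;
- **(L2)** $e_j(p)\ge0$ for every prefix $p$ of $v$;
- **(L3)** $e_j(p)\le0$ for every prefix $p$ of $v$ that ends with a zero test of $z_j$.

The legal words are exactly the prefixes of the computation. So their lengths are bounded if $\mathcal M$ halts, and otherwise there is a legal word of every length.

### 4.1 The Construction

We begin with a net in which illegal words are cheaper than legal words of the same length.

**Lemma 3.** *Given $\mathcal M$, we can construct an OCN $\mathcal C$ over $\Delta$ such that $\mathsf{price}(v):=\min\{c: v\in\mathcal L(\mathcal C,c)\}$ equals $|v|$ if $v$ is legal, and is less than $|v|$ otherwise.*

*Proof.* All effects in $\mathcal C$ will be non-positive, so $\mathsf{price}(v)$ is the least total paid by an accepting path on $v$. We let $\mathcal C$ be the union of the following components.

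- A single accepting state that pays $1$ per letter. It pays $|v|$ in total.
- A finite automaton for the words that violate (L1). It pays $0$, which is less than $|v|$ because these words are nonempty.
- For each $j\in\{1,2\}$ and $s\in\{1,-1\}$, a two-state component that guesses a nonempty prefix $p$ of $v$. If $s=-1$, then $p$ must end with a zero test of $z_j$. The component pays $1+s\,e_j(t)\in\{0,1,2\}$ for each letter $t$ of $p$, and $1$ for each later letter. The total is $|v|+s\,e_j(p)$. This is less than $|v|$ exactly when $p$ violates (L2), for $s=1$, or (L3), for $s=-1$.

Thus some accepting path pays $|v|$, and one pays less iff $v$ is illegal. ∎

Let $\Sigma=\Delta\cup\{\#\}$. Every word over $\Sigma$ splits uniquely as $v_0\#v_1\#\cdots\#v_k$, with $k\ge0$ and *blocks* $v_i\in\Delta^*$. Call the word a *countdown* if

$$v_k=\varepsilon\qquad\text{and}\qquad |v_{i-1}|\le\mathsf{price}(v_i)+1\quad\text{for all }1\le i\le k.$$

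Let $K$ be the set of countdowns. Viewed from right to left, the blocks of a countdown start empty and grow by at most one letter at a time, and they can grow only after a legal block.

**Lemma 4.** *Given $\mathcal M$, we can construct an OCN $\mathcal B$ with $\mathcal L(\mathcal B,0)=\Sigma^*\setminus K$.*

*Proof.* A word lies outside $K$ iff it ends with a letter of $\Delta$, or $|v_{i-1}|-2\ge\mathsf{price}(v_i)$ for some $i$. A finite automaton checks the first condition.

For the second, $\mathcal B$ skips, with effect $0$, to the start of a block $v_{i-1}$ of its choice. It adds $1$ for each letter of that block, subtracts $2$ on the following $\#$, and runs $\mathcal C$ on $v_i$. If $\mathcal C$ is in an accepting state when $v_i$ ends, then $\mathcal B$ accepts, reading any remaining input with effect $0$. Since prices are non-negative, such a run exists iff $|v_{i-1}|-2\ge\mathsf{price}(v_i)$. ∎

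### 4.2 Correctness

**Lemma 5.** *If $\mathcal M$ halts, then $K$ is regular.*

*Proof.* Let $N$ bound the lengths of legal words. Every block of length at most $N+1$ has price at most $N$, since a block of length exactly $N+1$ is illegal. So in a countdown, $|v_i|\le N+1$ implies $|v_{i-1}|\le N+1$. As $v_k=\varepsilon$, all blocks of a countdown have length at most $N+1$. Hence $K$ is recognized by a finite automaton that rejects longer blocks and remembers the current block and the previous one. ∎

**Lemma 6.** *If $\mathcal M$ does not halt, then $K$ is not regular.*

*Proof.* Let $\rho_n$ be the legal word of length $n$, so that $\mathsf{price}(\rho_n)=n$. Fix any $t\in\Delta$. Then

$$t^m\,\#\rho_n\#\rho_{n-1}\#\cdots\#\rho_0\in K\iff m\le n+1.$$

So the words $t,t^2,t^3,\dots$ are pairwise distinguished by suffixes, and no DFA recognizes $K$. ∎

The pieces now fit together.

**Theorem 7.** *Given a 2CM $\mathcal M$, we can construct an OCN $\mathcal A$ that is Uniform-Det if $\mathcal M$ halts, and is not ∃-Det otherwise. Consequently, 0-Det, ∀-Det, ∃-Det and Uniform-Det are all undecidable.*

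*Proof.* By Lemmas 4–6, $\mathcal L(\mathcal B,0)$ is regular iff $\mathcal M$ halts. Apply Lemma 2 to $\mathcal B$ to obtain $\mathcal A$. By Observation 1, each of the four properties holds for $\mathcal A$ iff $\mathcal M$ halts. ∎

## 5 Singleton Alphabet

We now reprove the positive results of [3]. The monotonicity criterion and the lasso-shaped DOCN below are theirs, and only the derivation differs.

A set of vectors is *semilinear* if it is a finite union of sets $\{\mathbf b+\sum_i\lambda_i\mathbf p_i:\lambda_i\in\mathbb N\}$, each with a base $\mathbf b$ and finitely many periods $\mathbf p_i$ in $\mathbb N^d$. We use two classical facts, both effective:

- The letter-count vectors of a context-free language form a semilinear set [12].
- The semilinear sets are exactly the sets definable in Presburger Arithmetic (PA), which is decidable [8]. In particular, PA-definable subsets of $\mathbb N$ are ultimately periodic.

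**Theorem 8.** *Every OCN $\mathcal A$ over $\{\sigma\}$ is ∀-Det, and hence 0-Det and ∃-Det. It is decidable whether $\mathcal A$ is Uniform-Det, and if it is, a suitable DOCN can be computed.*

*Proof.* The language $\{a^c\sigma^n:\sigma^n\in\mathcal L(\mathcal A,c)\}$ is context-free: push $c$ symbols, then simulate $\mathcal A$ on the stack. So the relation $\sigma^n\in\mathcal L(\mathcal A,c)$ between $c$ and $n$ is effectively PA-definable. For fixed $c$, the accepted lengths are ultimately periodic. Thus each $\mathcal L(\mathcal A,c)$ is regular, and $\mathcal A$ is ∀-Det.

Let $X$ be the set of $n$ such that $\sigma^n$ is accepted from some counter, and for $n\in X$ let $\mu(n)$ be the least such counter. We show that $\mathcal A$ is Uniform-Det iff $\mu$ is non-decreasing on $X$. This condition is a PA sentence, so it is decidable.

Suppose a DOCN witnesses Uniform-Det, and let $n<n'$ be in $X$. Its unique path on $\sigma^n$ ends in an accepting state. This path is a prefix of the path on $\sigma^{n'}$, which is a run from counter $\mu(n')$. Hence $\mu(n)\le\mu(n')$.

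Conversely, suppose $\mu$ is non-decreasing, and define

$$f(n)=\max\big(\{0\}\cup\{\mu(i):i\in X,\ i\le n\}\big),\qquad g(n)=f(n+1)-f(n)\ge0.$$

Then $f$ extends $\mu$. Also $0\le f(n)\le Wn$, where $W$ bounds the absolute effects of $\mathcal A$. The graph of $g$ is PA-definable, hence semilinear.

If $g$ were unbounded, one of the sets forming its graph would have a period $(p,r)$ with $r>0$, and $p>0$ because $g$ is a function. For some $n_0$ we would then have $g(n_0+ip)\ge ir$ for all $i$. Summing gives $f(n_0+ip+1)\ge r\,i(i+1)/2$, which contradicts the linear bound on $f$.

So $g$ takes finitely many values, each on a PA-definable set. Hence $g$ and $X$ are effectively ultimately periodic. We can therefore compute a lasso-shaped DOCN that pays $g(n)$ on the $(n+1)$-st letter, and is in an accepting state after $n$ letters iff $n\in X$. It accepts $\sigma^n$ from $c$ iff $n\in X$ and $c\ge f(n)=\mu(n)$, exactly as $\mathcal A$ does. ∎

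## 6 Discussion and Future Work

The four notions of determinizability are distinct [3], but Lemma 2 shows that they are undecidable for one common reason. The same argument applies to any property that follows from Uniform-Det and implies ∃-Det.

Our nets use nondeterminism to choose one of unboundedly many pairs of blocks. It would be interesting to determine the status of the four problems when ambiguity is bounded, a setting in which regularity is decidable [5].
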